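\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal{U}}

\title[The initial-to-final-state problem via plane waves]
{The initial-to-final-state inverse problem with unbounded potentials via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro and Ruiz proved that the map sending the initial state of a quantum
system to its state at time $T$ determines a time-dependent potential in the
scale-invariant spaces $L^a_tL^b_x$, provided that the potential decays
super-exponentially. We give a short proof of this theorem, endpoint included.
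It replaces complex geometrical optics solutions by plane waves of large real
momentum. The only result it quotes is the classical Strichartz inequality,
which is already needed to define the map. The argument also removes the
exponential decay: it is enough that the potential be integrable.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and $n\geq2$, and write $\Sigma=(0,T)\times\R^n$. A quantum particle
that starts in the state $f\in L^2(\R^n)$ and moves in a potential $V=V(t,x)$,
which may be complex-valued, evolves according to
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \text{in } \Sigma,\\
& u(0,\cdot)=f && \text{in } \R^n.
\end{aligned}
\right.
\end{equation}
Let $(a,b)\in[1,\infty]\times[1,\infty]$ satisfy
\begin{equation}\label{cond:ab}
2-\frac2a=\frac nb,\qquad (n,a,b)\neq(2,\infty,1).
\end{equation}
We call $V$ \emph{admissible} if $V\in L^a((0,T);L^b(\R^n))$ and, at the
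endpoint $(a,b)=(\infty,n/2)$ with $n\geq3$, also $V\in C([0,T];L^{n/2}(\R^n))$.
For admissible $V$ the problem \eqref{pb:IVP} is well posed (see
Section~\ref{sec:physical}). Its solutions are called \emph{physical}, and they
define the \emph{initial-to-final-state map}
\[
\U_T: f\in L^2(\R^n)\longmapsto u(T,\cdot)\in L^2(\R^n).
\]

The question of whether $\U_T$ determines $V$ was raised by Caro and Ruiz
\cite{CR1}, who answered it for bounded potentials with super-exponential
decay. In \cite[Theorem~1]{CR2} they proved uniqueness for admissible potentials
under two further hypotheses:
\begin{itemize}
\item[(a)] $e^{\rho|x|}V\in L^a((0,T);L^b(\R^n))$ for every $\rho>0$;
\item[(b)] for some $R>0$, the integral
$\int_\R\|\mathbf 1_{\{|x|>R\}}V\|_{L^\infty((0,T)\times\{\omega\cdot x=s\})}\,\dd s$
is bounded uniformly in $\omega\in\mathbb S^{n-1}$.
\end{itemize}
Their proof uses exponentially growing solutions, known as complex geometrical
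optics (CGO) solutions. To construct them, they prove new Strichartz and
smoothing inequalities for a conjugated Schr\"odinger operator and bound a
Birman--Schwinger operator. To use them, they extend an orthogonality relation
from physical to exponentially growing solutions.

The purpose of this paper is to give a proof that needs none of these steps.
It yields the following statement.

\begin{main-theorem}\label{th:uniqueness}\sl
Let $n\geq2$ and let $(a,b)$ satisfy \eqref{cond:ab}. Consider admissible
potentials $V_1$ and $V_2$ that belong to $L^1(\Sigma)$, and let $\U_T^1$ and
$\U_T^2$ be their initial-to-final-state maps. Then
\[
\U_T^1=\U_T^2\ \Longrightarrow\ V_1=V_2\ \text{ almost everywhere in }\Sigma.
\]
\end{main-theorem}

This contains \cite[Theorem~1]{CR2} for all its exponents. Indeed, (a) with
$\rho=1$ and H\"older's inequality give
\[
\|V\|_{L^1(\Sigma)}\leq T^{1/a'}\,\|e^{-|x|}\|_{L^{b'}(\R^n)}\,
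\|e^{|x|}V\|_{L^a((0,T);L^b(\R^n))}<\infty,
\]
where primes denote conjugate exponents. Hypothesis (b) is not used. In
particular no exponential decay is necessary, which was considered unlikely in
\cite{CR2}.

For time-independent potentials, Ca\~nizares, Caro, Parissis and Zacharopoulos
\cite{CCPZ1,CCPZ2} had already dispensed with CGO solutions. They perturb plane
waves into stationary states by means of resolvent estimates, and in
\cite{CCPZ2} they obtain uniqueness in $L^1(\R^n)\cap L^b(\R^n)$ for $b\geq n/2$,
$b>1$. That result is the closest in spirit to ours, and it is the
time-independent case of Theorem~\ref{th:uniqueness}. For time-dependent
potentials, the stability estimates of Ca\~nizares and Zacharopoulos \cite{CZ}
again rely on CGO solutions and super-exponential decay.

The ideas we use come from scattering theory. Recovering the Fourier transform
of a potential from the Born approximation at high energy goes back to Faddeev
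\cite{F}. The mechanism of Lemma~\ref{lem:fast}, that a fast wave packet crosses
the potential before it has time to spread, is that of Enss and Weder
\cite{EW}; Weder \cite{W} applied it to time-dependent potentials. Jia \cite{J}
has recently recovered smooth, compactly supported, time-dependent potentials
from the scattering map by microlocal methods. Our contribution is to observe
that a qualitative form of the Born approximation holds in the Strichartz
norms, and that it suffices for Theorem~\ref{th:uniqueness}.

\subsection{Scheme of the proof}
Consider the plane waves and the retarded solution operator
\[
\psi_\eta(t,x)=e^{i(\eta\cdot x-|\eta|^2t)}\quad(\eta\in\R^n),\qquad
GF(t)=-i\int_0^te^{i(t-s)\Delta}F(s)\,\dd s.
\]
We show that $\U_T^1=\U_T^2$ implies, in a Strichartz norm,
\[
\Big|\int_\Sigma(V_1-V_2)\,\psi_\eta\overline{\psi_\kappa}\,\Big|
\leq C\big(\|G(V_1\psi_\eta)\|+\|G(V_2\psi_\eta)\|\big)
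\qquad\forall\,\eta,\kappa\in\R^n.
\]
The left-hand side is a Fourier coefficient of $V_1-V_2$. It does not change if
we add to $\eta$ and $\kappa$ a vector $\nu$ orthogonal to $\kappa-\eta$, while
the right-hand side tends to zero as $|\nu|\to\infty$.

The CGO solutions of \cite{CR1,CR2} correspond to the imaginary shifts
$\pm i\nu$, which make the conjugated equation a small perturbation of the free
one. A real shift gives no such smallness, and none is needed: the Duhamel
equation is causal, so it can be solved for potentials of any size.

\subsection{Contents}
Section~\ref{sec:physical} recalls the direct problem. In
Section~\ref{sec:fast} we show that $G(V\psi_\eta)$ tends to zero, and in
Section~\ref{sec:same} we prove the inequality above.
Section~\ref{sec:uniqueness} concludes the proof. The standard argument for
well-posedness is written out in Appendix~\ref{app:direct}.

\section{Physical solutions}\label{sec:physical}

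We abbreviate $L^p((0,T);L^s(\R^n))$ to $L^pL^s$ and set
\[
X=L^qL^r,\qquad X'=L^{q'}L^{r'},\qquad\text{where}\quad
\frac1q=\frac12+\frac1{2a},\quad\frac1r=\frac12+\frac1{2b}.
\]
Thus $q,r\in[1,2]$. H\"older's inequality gives
\begin{equation}\label{in:Holder}
\|Fu\|_{L^1(\Sigma)}\leq\|F\|_X\|u\|_{X'},\qquad
\|Vu\|_X\leq\|V\|_{L^aL^b}\|u\|_{X'}.
\end{equation}
Applied to $|V|^{1/2}\cdot|V|^{1/2}$, it also gives
\begin{equation}\label{in:VinX}
\|V\|_X\leq\|V\|_{L^1(\Sigma)}^{1/2}\,\|V\|_{L^aL^b}^{1/2}.
\end{equation}

By \eqref{cond:ab} we have $2/q'+n/r'=n/2$ and $r'<\infty$, so $(q',r')$ is a
Strichartz pair. The Strichartz inequalities \cite[Corollary~1.4]{KT} state the
following. If $f\in L^2(\R^n)$, and $F$ belongs to $X$ or to $L^1L^2$, then
$e^{it\Delta}f$ and $GF$ belong to $C([0,T];L^2(\R^n))\cap X'$, and
\begin{equation}\label{in:Strichartz}
\|e^{it\Delta}f\|_{X'}\leq C_0\|f\|_{L^2},\qquad
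\|GF\|_{X'}\leq C_0\min\big(\|F\|_X,\|F\|_{L^1L^2}\big),
\end{equation}
with $C_0=C_0(n,a)$. The integral that defines $GF(t)$ is taken in
$\mathcal S'(\R^n)$.

As in \cite{CR2}, the physical solution of \eqref{pb:IVP} is the function
$u\in C([0,T];L^2(\R^n))\cap X'$ that satisfies Duhamel's equation
\begin{equation}\label{eq:Duhamel}
u=e^{it\Delta}f+G(Vu).
\end{equation}
Its existence and uniqueness follow from \eqref{in:Holder},
\eqref{in:Strichartz} and the next lemma, where $M_V$ denotes multiplication by
$V$. The lemma is the usual well-posedness argument (compare \cite{Y,IK}), and
we prove it in Appendix~\ref{app:direct}.

\begin{lemma}\label{lem:direct}\sl
If $V$ is admissible, then $\Id-GM_V$ has a bounded inverse on $X'$.
\end{lemma}

\section{Plane waves of large momentum}\label{sec:fast}

\begin{lemma}\label{lem:fast}\sl
For every $F\in X$ we have
$\displaystyle\lim_{|\eta|\to\infty}\|G(F\psi_\eta)\|_{X'}=0$.
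\end{lemma}

\begin{proof}
By \eqref{in:Strichartz}, the operators $F\mapsto G(F\psi_\eta)$ are bounded from
$X$ to $X'$ uniformly in $\eta$. Since $q$ and $r$ are finite,
$C_c^\infty(\Sigma)$ is dense in $X$, so we may assume $F\in C_c^\infty(\Sigma)$.
The functions $e^{i\sigma\Delta}F(s)$ with $\sigma,s\in[0,T]$ then form a bounded
subset of $\mathcal S(\R^n)$. In particular they are bounded by
$C_F\langle x\rangle^{-n-1}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. The
Galilean identity
\[
\big[e^{i\sigma\Delta}(e^{i\eta\cdot x}h)\big](x)
=\psi_\eta(\sigma,x)\,\big[e^{i\sigma\Delta}h\big](x-2\sigma\eta),
\]
with $h=F(s)$ and $\sigma=t-s$, now yields
\[
|G(F\psi_\eta)(t,x)|\leq C_F\,m_\eta(x),\qquad
m_\eta(x)=\int_0^T\langle x-2\sigma\eta\rangle^{-n-1}\,\dd\sigma.
\]
Integrating in $x$ first gives $\|m_\eta\|_{L^1}\leq C_nT$. The substitution
$\rho=2\sigma|\eta|$ gives $\|m_\eta\|_{L^\infty}\leq C_n/|\eta|$. Therefore
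\[
\|G(F\psi_\eta)\|_{X'}\leq
C_F\,T^{1/q'}\|m_\eta\|_{L^1}^{1/r'}\|m_\eta\|_{L^\infty}^{1/r}
=O(|\eta|^{-1/r}).\qedhere
\]
\end{proof}

\section{Potentials with the same initial-to-final-state map}\label{sec:same}

\begin{proposition}\label{prop:Born}\sl
Let $V_1,V_2\in L^1(\Sigma)$ be admissible potentials with $\U_T^1=\U_T^2$. There
is a constant $C$ such that, for all $\eta,\kappa\in\R^n$, the function
$\psi=\psi_\eta$ satisfies
\begin{equation}\label{in:Born}
\Big|\int_\Sigma(V_1-V_2)\,\psi\,\overline{\psi_\kappa}\,\Big|
\leq C\big(\|G(V_1\psi)\|_{X'}+\|G(V_2\psi)\|_{X'}\big).
\end{equation}
\end{proposition}

\begin{proof}
Note that $V_1,V_2\in X$ by \eqref{in:VinX}. We first prove \eqref{in:Born} for
$\psi=e^{it\Delta}f$ with $f\in L^2(\R^n)$. Let $u_j=\psi+w_j$ be the physical
solution with potential $V_j$ and initial state $f$. By \eqref{eq:Duhamel} we
have $(\Id-GM_{V_j})w_j=G(V_j\psi)$, so Lemma~\ref{lem:direct} gives
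\begin{equation}\label{in:w}
\|w_j\|_{X'}\leq C_j\|G(V_j\psi)\|_{X'},
\end{equation}
with $C_j$ independent of $f$.

The function $F=V_1u_1-V_2u_2$ belongs to $X\cap L^1(\Sigma)$ by
\eqref{in:Holder}, and
\[
GF(T)=\U_T^1f-\U_T^2f=0.
\]
With the convention $\widehat h(\kappa)=\int e^{-i\kappa\cdot x}h(x)\,\dd x$,
Fubini's theorem shows that the Fourier transform of $GF(T)$ is the continuous
function
\[
\kappa\longmapsto
-i\int_0^Te^{-i(T-s)|\kappa|^2}\,\widehat{F(s)}(\kappa)\,\dd s
=-ie^{-iT|\kappa|^2}\int_\Sigma F\,\overline{\psi_\kappa}.
\]
Hence $\int_\Sigma F\,\overline{\psi_\kappa}=0$ for every $\kappa$. (This
vanishing on the paraboloid also appears, for another purpose, in
\cite[Appendix~B]{CR2}.) Equivalently,
\[
\int_\Sigma(V_1-V_2)\,\psi\,\overline{\psi_\kappa}
=\int_\Sigma(V_2w_2-V_1w_1)\,\overline{\psi_\kappa}.
\]
By \eqref{in:Holder} and \eqref{in:w}, this implies \eqref{in:Born} with
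$C=\max_jC_j\|V_j\|_X$.

To reach $\psi_\eta$, take $\phi\in C_c^\infty(\R^n)$ with $\phi\geq0$ and
$\int\phi=1$, and for $\varepsilon>0$ set
\[
\psi^\varepsilon=\int_{\R^n}\psi_{\eta+\varepsilon\zeta}\;\phi(\zeta)\,\dd\zeta.
\]
This is the free evolution of the Schwartz function
$e^{i\eta\cdot x}\widehat\phi(-\varepsilon x)$, so it satisfies \eqref{in:Born}.
Moreover $|\psi^\varepsilon|\leq1$, and $\psi^\varepsilon\to\psi_\eta$ pointwise
as $\varepsilon\to0$. Since $q$ and $r$ are finite, dominated convergence gives
$V_j\psi^\varepsilon\to V_j\psi_\eta$ both in $L^1(\Sigma)$ and in $X$. In view of
\eqref{in:Strichartz}, both sides of \eqref{in:Born} pass to the limit.
\end{proof}

\section{Proof of Theorem~\ref{th:uniqueness}}\label{sec:uniqueness}

Fix $\tau\in\R$ and $\xi\in\R^n\setminus\{0\}$. For $\nu\in\R^n$ orthogonal to
$\xi$, set
\[
\eta=\nu-\frac{\tau+|\xi|^2}{2|\xi|^2}\,\xi,\qquad\kappa=\eta+\xi.
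\]
These are the frequencies of \cite[Section~6]{CR2}, shifted by $\nu$. We have
$|\eta|^2-|\kappa|^2=\tau$, so
$\psi_\eta\overline{\psi_\kappa}=e^{-i(\tau t+\xi\cdot x)}$, and
Proposition~\ref{prop:Born} reads
\[
\Big|\int_\Sigma(V_1-V_2)\,e^{-i(\tau t+\xi\cdot x)}\,\dd t\,\dd x\Big|
\leq C\big(\|G(V_1\psi_\eta)\|_{X'}+\|G(V_2\psi_\eta)\|_{X'}\big).
\]
Because $n\geq2$, we can let $|\nu|\to\infty$. Then $|\eta|\to\infty$, and the
right-hand side tends to zero by Lemma~\ref{lem:fast}, since $V_1,V_2\in X$ by
\eqref{in:VinX}. Thus the Fourier transform of the integrable function
$\mathbf 1_\Sigma(V_1-V_2)$ vanishes whenever $\xi\neq0$, and by continuity it
vanishes everywhere. Hence $V_1=V_2$ almost everywhere in $\Sigma$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:direct}}\label{app:direct}

The operator $K=GM_V$ is bounded on $X'$ by \eqref{in:Holder} and
\eqref{in:Strichartz}. For an interval $I\subset(0,T)$, let $P_I$ denote
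multiplication by $\mathbf 1_I(t)$. We claim that $\|KP_I\|\leq1/2$ whenever $I$
is short enough.

If $a<\infty$, this follows from $\|KP_I\|\leq C_0\|V\|_{L^a(I;L^b)}$ and the
absolute continuity of the integral. If $a=\infty$, then
$X'=L^2L^{2n/(n-2)}$ and $V\in C([0,T];L^{n/2}(\R^n))$. By uniform continuity
and density, there is a step function $W:[0,T]\to C_c^\infty(\R^n)$ with
$\|V-W\|_{L^\infty L^{n/2}}\leq1/(4C_0)$. We use the $X$ bound of
\eqref{in:Strichartz} for $V-W$ and the $L^1L^2$ bound for $W$, and obtain
\[
\|KP_Iu\|_{X'}\leq\tfrac14\|u\|_{X'}+C_0\|WP_Iu\|_{L^1L^2}
\leq\Big(\tfrac14+C_0|I|^{1/2}\|W\|_{L^\infty L^n}\Big)\|u\|_{X'}.
\]
This proves the claim.

Divide $(0,T)$ into consecutive intervals $I_1,\dots,I_m$ to which the claim
applies, and write $P_k=P_{I_k}$. Since $GF(t)$ depends only on the values of
$F$ before time $t$, we have $P_kKP_l=0$ for $l>k$. Therefore, for $h\in X'$, the
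equation $(\Id-K)u=h$ is equivalent to the triangular system
\[
(\Id-P_kKP_k)P_ku=P_kh+\sum_{l<k}P_kKP_lu,\qquad k=1,\dots,m.
\]
By the Neumann series, $\Id-P_kKP_k$ has an inverse of norm at most $2$ on
$P_kX'$. The system thus determines $P_1u,\dots,P_mu$ in turn, each as a bounded
linear function of $h$. \qed

\end{document}
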